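\documentclass{llncs}
\title{A Short Proof of the Separation of $\gamma$ and $b$ via Thue--Morse Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\usepackage{amsmath}
\usepackage{url}

\newcommand{\ca}{\mathtt{a}}
\newcommand{\cb}{\mathtt{b}}
\newcommand{\tb}[1]{\overline{t}_{#1}}

\begin{document}
\maketitle
\begin{abstract}
  We give a short, self-contained proof of the theorem of Bannai et al.\ [SPIRE 2021] that $b(t_n)=n+2$ for all $n\geq 2$,
  where $t_n$ is the $n$-th Thue--Morse word and $b$ is the size of a smallest bidirectional scheme.
  The original lower bound rewrites schemes through a case analysis, uses amortization, and checks its base cases by computer.
  We replace all of this by one count: for $1\leq i\leq n$, the phrases shorter than $2^i$ must cover at least $2^i$ positions.
\end{abstract}
\pagestyle{plain}

\section{Introduction}
Dictionary compressors describe a string by pointers between equal substrings,
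and the sizes of their outputs serve as measures of repetitiveness~\cite{Navarro21}.
In a bidirectional scheme~\cite{StorerS82}, the string is cut into phrases,
each of which is stored as a character or copied from its left or right.
The least possible number $b$ of phrases is NP-hard to compute.
Kempa and Prezza~\cite{KempaP18} introduced the size $\gamma$ of a smallest {\em string attractor},
i.e., of a set of positions that meets some occurrence of every substring.
They showed that $\gamma=O(b)$ and $b=O(\gamma\log\frac{N}{\gamma})$ for strings of length $N$.

Thue--Morse words show that the logarithmic factor is needed.
Kutsukake et al.~\cite{KutsukakeMNIBT20} proved that $\gamma(t_n)=4$ for $n\geq 4$, and conjectured that $b(t_n)=\Theta(n)$.
Bannai et al.~\cite{BannaiFIKMN21} confirmed the conjecture by determining the exact value $b(t_n)=n+2$ for $n\geq 2$.
More recent work studies the structure of the smallest attractors of $t_n$~\cite{BanbaraBGKMO26}
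and relates $b$ to systems of substring equations~\cite{ShibataB26},
but we know of no other proof of this equality.

The difficult half is the lower bound.
Bannai et al.\ turn a scheme for $t_n$ into one for $t_{n-1}$
by moving all phrase boundaries to even positions and then inverting the Thue--Morse morphism.
To avoid creating cyclic references, they use two recursive procedures, with six and five terminal cases.
One round need not save a phrase, so the saving is amortized over up to three rounds.
The values for $n=2,3,4$ come from a computer search.

In this paper, we prove the same theorem without modifying any scheme.
Copying along a phrase of length at least $2^i$ preserves both the character and the position modulo $2^{i-1}$.
There are $2^i$ combinations of a character and a residue, and each must therefore appear in a shorter phrase.
This forces $n-1$ phrases that together cover less than half of $t_n$.
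No phrase covers more than a quarter, so there are at least three more.

The facts on Thue--Morse words that we use are known, and we include their short proofs.
The synchronization of long substrings (Lemma~\ref{lem:sync}) is an instance of the recognizability of substitutions~\cite{Mosse92};
see, e.g., Defant~\cite{Defant17} for a sharper form.
The bound on repeats (Lemma~\ref{lem:quarter}) is due to Brlek~\cite[Corollary~4.1.1]{Brlek89},
and Kutsukake et al.\ used it to bound the size of the Lempel--Ziv factorization of $t_n$.
Following references until they stop is also how attractors are obtained from schemes~\cite{KempaP18}.
Our scheme for the upper bound is that of Bannai et al.\ with their induction unrolled, up to the source of its first phrase.
What is new is the count in Section~\ref{sec:lower}, together with a direct check that this scheme is valid.

\section{Preliminaries}
Strings are over $\{\ca,\cb\}$, and positions start at $0$.
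We write $w[x..y]$ for $w[x]\cdots w[y]$.
Let $\mu$ be the morphism with $\mu(\ca)=\mathtt{ab}$ and $\mu(\cb)=\mathtt{ba}$.
The $n$-th {\em Thue--Morse word} is $t_n=\mu^n(\ca)$, of length $2^n$, and we put $\tb{n}=\mu^n(\cb)$.
Then
\begin{equation}\label{eq:rec}
  t_{n+1}=t_n\tb{n}\qquad\mbox{and}\qquad \tb{n+1}=\tb{n}t_n .
\end{equation}
By induction, $t_n$ and $\tb{n}$ differ at every position, and $t_i$ is a prefix of $t_n$ for $i\leq n$.

A {\em bidirectional scheme} of {\em size} $k$ for a string $S$ consists of a parsing $S=P_1\cdots P_k$ into nonempty {\em phrases}
and, for each phrase of length at least $2$, a position at which that phrase occurs in $S$, called its {\em source}.
Phrases of length $1$ are {\em ground} phrases and have no source.
Equal strings at different places of the parsing count as different phrases.

If a position $x$ lies in a phrase that starts at $p$ and has source $s$, we set $f(x)=x+(s-p)$ and call $s-p$ the {\em shift} of the phrase.
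Thus $S[f(x)]=S[x]$.
The scheme is {\em valid} if $f$ has no cycle, or equivalently, if iterating $f$ from any position leads to a ground phrase.
In particular, a valid scheme has a ground phrase and has no shift equal to $0$.
We denote by $b(S)$ the minimum size of a valid scheme for $S$.

\section{Basic Properties of Thue--Morse Words}
For $0\leq j\leq n$, the identity $t_n=\mu^j(t_{n-j})$ cuts $t_n$ into {\em $j$-blocks} of length $2^j$, each equal to $t_j$ or $\tb{j}$.
The {\em type} of the block containing position $x$ is the character $t_{n-j}[\lfloor x/2^j\rfloor]$,
which is $\ca$ for $t_j$ and $\cb$ for $\tb{j}$.

\begin{lemma}\label{lem:blocks}
  Let $0\leq j\leq n$ and $x\equiv y\pmod{2^j}$.
  If $t_n[x]=t_n[y]$, then the $j$-blocks containing $x$ and $y$ have the same type.
  Hence, if a string longer than $r2^j$, for an integer $r\geq 0$, occurs in $t_n$ at $x$ and $y$,
  then a string of length $r+1$ occurs in $t_{n-j}$ at $\lfloor x/2^j\rfloor$ and $\lfloor y/2^j\rfloor$.
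\end{lemma}
\begin{proof}
  The positions $x$ and $y$ have the same offset in their blocks, and $t_j$ and $\tb{j}$ differ at every offset.
  For the second claim, apply the first to $x+h2^j$ and $y+h2^j$ for $h=0,\ldots,r$.
  \qed
\end{proof}

\begin{lemma}\label{lem:sync}
  Let $j\geq 0$. If a string of length at least $2^{j+1}$ occurs in $t_n$ at $x$ and $y$, then $x\equiv y\pmod{2^j}$.
\end{lemma}
\begin{proof}
  In a Thue--Morse word, the characters at $2q$ and $2q+1$ always differ, as they form $\mu(\ca)$ or $\mu(\cb)$.
  In particular, no three consecutive characters are equal.

  Suppose that $x-y$ is an odd multiple of $2^v$ with $v<j$.
  Since $2^{j+1}>3\cdot 2^v$, Lemma~\ref{lem:blocks} gives a string $u$ of length $4$
  that occurs in $t_{n-v}$ both at an even position and at an odd position $2q+1$.
  The even occurrence gives $u[0]\neq u[1]$ and $u[2]\neq u[3]$.
  The odd one gives $u[1]\neq u[2]$ and $t_{n-v}[2q]\neq u[0]$.
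  So $t_{n-v}[2q..2q+4]$ alternates, and the characters at $2q$, $2q+2$, $2q+4$ are equal.
  Since $\mu(c)$ begins with $c$ for both characters $c$,
  these are the three consecutive characters $t_{n-v-1}[q..q+2]$, a contradiction.
  \qed
\end{proof}

\begin{lemma}\label{lem:quarter}
  For $n\geq 2$, no string longer than $2^{n-2}$ occurs twice in $t_n$.
\end{lemma}
\begin{proof}
  This is clear for $t_2=\mathtt{abba}$.
  Let $n\geq 3$, and let such a string occur at $x\neq y$.
  Lemma~\ref{lem:sync} gives $x\equiv y\pmod{2^{n-3}}$.
  By Lemma~\ref{lem:blocks} with $j=n-3$ and $r=2$, some string of length $3$ occurs twice in $t_3=\mathtt{abbabaab}$.
  However, $\mathtt{abb}$, $\mathtt{bba}$, $\mathtt{bab}$, $\mathtt{aba}$, $\mathtt{baa}$, $\mathtt{aab}$ are all distinct.
  \qed
\end{proof}

\section{Upper and Lower Bounds on $b$}
We first write down a valid scheme with $n+2$ phrases, and then show that no valid scheme has fewer.

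\subsection{Upper Bound}
\begin{theorem}[Upper bound]\label{thm:upper}
  $b(t_n)\leq n+2$ for every $n\geq 2$.
\end{theorem}
\begin{proof}
  For $n=2$, take four ground phrases. Otherwise, let $m=n-2\geq 1$.
  By~(\ref{eq:rec}), we have $t_n=t_m\tb{m}\tb{m+1}$ and $\tb{m+1}=\cb\,t_0t_1\cdots t_m$.
  This gives the parsing
  \[
    t_n \;=\; t_m \mid \tb{m} \mid \cb \mid t_0 \mid t_1 \mid \cdots \mid t_m
  \]
  into $n+2$ phrases, in which every phrase $t_j$ is a $j$-block.
  The phrase $\tb{m}$ gets the source $2^{m+1}$, where $\tb{m+1}$ begins.
  Every phrase $t_j$ with $j\geq 1$ gets the source $3\cdot 2^{j-1}$,
  which is its occurrence in the middle of the prefix
  \[
    t_{j+2}\;=\;t_j\,\tb{j}\,\tb{j}\,t_j\;=\;t_j\;\tb{j-1}\,\underbrace{t_{j-1}\,\tb{j-1}}_{t_j}\,t_{j-1}\;t_j .
  \]
  Note that this occurrence lies within two $j$-blocks of type $\cb$.

  Suppose that $f$ has a cycle.
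  It cannot stay inside the phrase $\tb{m}$, whose shift is $2^m>0$.
  So there is a least $j\geq 1$ such that the cycle visits a phrase $t_j$.
  We follow the type of the current $j$-block around the cycle.
  A step from a phrase $t_j$ changes it from $\ca$ to $\cb$.
  Every other step starts in $\tb{m}$ or in a phrase $t_h$ with $h>j$.
  These phrases have shifts divisible by $2^j$, so the step keeps the type by Lemma~\ref{lem:blocks}.
  Thus the type changes from $\ca$ to $\cb$ and never changes back, which is impossible on a cycle.
  \qed
\end{proof}

\subsection{Lower Bound}\label{sec:lower}
\begin{theorem}[Lower bound]\label{thm:lower}
  $b(t_n)\geq n+2$ for every $n\geq 2$.
\end{theorem}

The theorem rests on the following count.

\begin{lemma}\label{lem:main}
  Let $1\leq i\leq n$. In any valid scheme for $t_n$, the phrases shorter than $2^i$ have total length at least $2^i$.
\end{lemma}
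\begin{proof}
  Give each position $x$ the {\em label} $(x\bmod 2^{i-1},\,t_n[x])$.
  All $2^i$ possible labels appear, because $t_n$ begins with $t_{i-1}\tb{i-1}$ and these two words differ at every position.
  If $x$ lies in a phrase of length at least $2^i$, then $f(x)$ has the same label as $x$, by Lemma~\ref{lem:sync}.

  Now start at any position and iterate $f$ until we are in a phrase shorter than $2^i$.
  This must happen, at the latest on reaching a ground phrase, and the label does not change on the way.
  Hence each of the $2^i$ labels appears at some position in a phrase shorter than $2^i$.
  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
  Fix a valid scheme for $t_n$.
  We claim that for $1\leq i\leq n-1$, some $i$ phrases have total length less than $2^i$.
  For $i=1$, take a ground phrase.
  Given $i$ such phrases, Lemma~\ref{lem:main} shows that some phrase shorter than $2^i$ is not among them.
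  Adding it gives $i+1$ phrases of total length less than $2^{i+1}$, and the claim follows.

  So some $n-1$ phrases leave more than $2^{n-1}$ positions uncovered.
  Every phrase is a ground phrase or occurs twice in $t_n$, and hence has length at most $2^{n-2}$ by Lemma~\ref{lem:quarter}.
  The uncovered positions therefore need at least three further phrases, for a total of at least $n+2$.
  \qed
\end{proof}

\section{Conclusion}
Theorems~\ref{thm:upper} and~\ref{thm:lower} give $b(t_n)=n+2$ for all $n\geq 2$.
Together with $\gamma(t_n)=4$ for $n\geq 4$~\cite{KutsukakeMNIBT20},
this recovers the separation $\gamma=o(b)$ of Bannai et al.~\cite{BannaiFIKMN21}.

Since the count never inverts the morphism on a scheme, it also applies to an arbitrary substring $w$ of a Thue--Morse word.
Suppose that $|w|\geq 3\cdot 2^j$ with $j\geq 0$, and let $1\leq i\leq j+1$.
Each residue class modulo $2^{i-1}$ meets $w$ in three consecutive $(i-1)$-blocks.
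Their types are not all equal, so by Lemma~\ref{lem:blocks} the class carries both characters.
The proof of Lemma~\ref{lem:main} thus holds for $w$ and these $i$,
and the induction in the proof of Theorem~\ref{thm:lower} produces $j+2$ phrases.
Hence $b(w)\geq\lfloor\log_2(|w|/3)\rfloor+2$ for every such substring of length at least $3$.

\end{document}
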